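# Approximation Schemes for Lawn Mowing and Milling with a Square Robot

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $R\subset\mathbb R^2$ be a rectilinear region, and consider a robot shaped as an axis-parallel unit square that must sweep all of $R$ along a closed tour of minimum $\ell_1$-length. The two classical forms of this problem are NP-hard. The best ratios known for them are the constants obtained by Arkin, Fekete and Mitchell in 2000. We give approximation schemes for both.

- **Mowing.** The robot may leave $R$. We improve the ratio $3+\varepsilon$ to $1+\varepsilon$, with a randomized algorithm whose running time is polynomial in the bit length of the input.
- **Milling.** The robot must stay inside a rectilinear polygon, which may have holes. We improve the ratios $5/2$ (with holes) and $11/5$ (without holes) to $1+\varepsilon$. The algorithm is deterministic, and its running time is polynomial in the number of vertices and the number of unit pixels that the polygon meets.

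Both schemes use a new algorithm that solves regions of bounded diameter exactly in polynomial time.

## 1 Introduction

Floor cleaning, crop treatment, surface inspection and pocket machining all require a tool to pass over every point of a region along a short route. Computational geometry models these tasks by the lawn mowing and milling problems. They combine a traveling salesman problem with a covering problem that has a continuum of constraints. The traveling salesman problem has long had approximation schemes in the plane and in planar graphs. For mowing and milling only constant factors have been known, even for a square tool in a rectilinear region. This paper closes the gap in that setting.

**Problem statement.** Let $K=[-\frac12,\frac12]^2$. The robot placed at $q$ occupies $q+K$, and we say that $q$ *covers* the points of $q+K$. An instance specifies a region $R$ and a set $F$ of allowed placements. A *tour* is a closed polygonal curve $\gamma\subseteq F$ with $R\subseteq\gamma+K$. Its $\ell_1$-length is denoted by $\|\gamma\|$, and OPT is the infimum of these lengths.

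- **Mowing.** Here $F=\mathbb R^2$, and $R$ is a union of $n$ closed axis-parallel rectangles, which may overlap or be degenerate. This includes rectilinear polygons with holes. It also includes finite point sets, which give the traveling salesman problem with overlapping unit-square neighborhoods.
- **Milling.** We are given a closed rectilinear polygon $W$ with $n$ vertices, possibly with holes. The set $F$ is a connected component of $\{q:q+K\subseteq W\}$, and $R=F+K$ is everything the robot can reach.

Our tours are rectilinear, so the results also apply when the robot may move only parallel to the axes. A *pixel* is a unit square with integer vertices.

**Related work.** Arkin, Fekete and Mitchell [2] proved both problems NP-hard. They gave a $(3+\varepsilon)$-approximation for mowing, a $5/2$-approximation for milling, and an $11/5$-approximation for milling simple rectilinear polygons. To our knowledge these ratios have not been improved. Fekete et al. [9] report the same state of affairs for mowing with a disk.

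Approximation schemes are known for several related problems. If the robot must visit the pixel centers of a polyomino, milling becomes the traveling salesman problem in a planar graph [4, 11]. Fekete, Mitchell and Schmidt [10] give a scheme for a variant in which coverage happens at discrete scan points, each of which has a cost. It relies on a fixed ratio between scan cost and travel cost. It extends to milling simple rectilinear polygons, and the authors single out domains with many holes as particularly challenging. Dumitrescu and Mitchell [7] give a scheme for visiting disjoint unit disks. Covering by stationary unit squares is treated in [5, 8, 12].

Our starting point is the work of Agarwal, de Berg, Holmgren, Steiger and Struijs [1] on coordinating two square robots. They push an optimal plan onto a *canonical grid*, formed by lines at integer distances from the features of the environment, and then search that grid.

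**Our contributions.** We prove the following three theorems, where $0<\varepsilon<1$.

**Theorem 1.** *Given an instance of Mowing of bit length $b$, a randomized algorithm computes a tour of expected length at most $(1+\varepsilon)\mathrm{OPT}$ in $(b/\varepsilon)^{O(1/\varepsilon^2)}$ time.*

The tour is returned in compressed form, since it may need exponentially many turns. The algorithm can be made deterministic if the diameter of $R$ is polynomially bounded.

**Theorem 2.** *Given an instance of Milling in which $W$ meets $N$ pixels, a tour of length at most $(1+\varepsilon)\mathrm{OPT}$ can be computed deterministically in $(nN)^{O(1/\varepsilon^5)}$ time.*

This bound is pseudo-polynomial, because $N$ measures the size of $W$.

**Theorem 3.** *For either problem, if $R$ fits in an axis-parallel square of side $D\ge2$, an optimal tour can be computed in $(nD)^{O(D^2)}$ time.*

If tours are measured in Euclidean length, Theorems 1 and 2 give ratio $\sqrt2+\varepsilon$. This is also below the ratios above.

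In [1], two robots must stay at least one unit apart, so pushing one may push the other. In a covering tour, neighboring passes must stay at most one unit apart, so pushing one pass may drag the next. This cascade has no bounded depth. We therefore push all integer translates of a line simultaneously. The result is a canonical grid with period one.

The grid has up to $\Theta(n)$ lines per unit length, so even a window of constant size cannot be searched exhaustively. We fold the window modulo one, an idea used for set cover with unit squares by Erlebach and van Leeuwen [8] and by Chan and Hu [5]. We show that a folded optimal solution has a guillotine decomposition, in the spirit of Mitchell [14], whose cuts are crossed by few edges. Moreover, coverage across a cut is described exactly by bounding boxes. This yields Theorem 3.

We then divide a large instance into windows by shifting [12]. For Mowing, the windows are joined by a version of Arora's dissection [3]. For Milling, holes obstruct that method. Also, parts of $F$ that are far apart within $F$ can cover the same point through a narrow gap. We reduce the choice of crossings between windows to a two-coloring problem and solve it with separators, in the spirit of [4].

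## 2 An Exact Algorithm for a Bounded Window

This section defines the canonical grid, states two structural results, and derives the exact algorithm from them. The two results are proved in Section 3.

### 2.1 Canonical-grid tours

**The canonical grid.** Let $X$ consist of the numbers $x+\frac12+i$, where $i\in\mathbb Z$ and $x$ is the abscissa of a vertex of an input rectangle (Mowing) or of $W$ (Milling). Define $Y$ likewise. These values define the *grid lines* and the *grid points* $X\times Y$. The grid is invariant under integer translations and has $O(n)$ lines per unit length. We translate the input so that no grid line has an integer coordinate.

The grid divides the plane into *faces*: points, open segments and open rectangles. The *corner* of a point $p$ is $c=p-(\frac12,\frac12)$. Thus $q$ covers $p$ exactly when $q\in c+[0,1]^2$, and we then also say that $q$ covers the corner $c$. Both $F$ and the set of corners of points of $R$ are unions of closures of faces.

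Let $G$ be the graph of the grid points and grid edges contained in $F$. It is connected, and its edges have length at most one. The following fact also appears in [1].

**Observation 4.** *If $q,q'\in F$ lie on an axis-parallel line at distance at most one, then the segment $qq'$ lies in $F$.*

Indeed, the area swept between the two placements is $(q+K)\cup(q'+K)$.

**Networks.** A *network* is a finite multigraph whose vertices are placed in the plane. The length of an edge is the $\ell_1$-distance between its ends, and edges are always counted with multiplicity. A network *covers* a point if one of its vertices does. It is *even* if all degrees are even. A *canonical-grid tour* is a connected even network that uses vertices and edges of $G$ and covers $R$. Any Euler circuit of it is a tour.

**Theorem 5.** *There is a canonical-grid tour of length OPT that lies within $\ell_\infty$-distance one of the bounding box of $R$.*

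**Signatures.** A *signature* $s=(T,O,\mathcal P)$ consists of a set $T$ of *terminals*, a subset $O\subseteq T$, and a partition $\mathcal P$ of $T$. A network *fits* $s$ if all of the following hold:

- it contains $T$;
- its odd-degree vertices are exactly those in $O$;
- each of its components contains a terminal;
- each class of $\mathcal P$ lies in one component.

Let disjoint networks $\Gamma_i$ fit signatures $s_i=(T_i,O_i,\mathcal P_i)$. Let $C$ be a multigraph whose vertex set is $T\cup\bigcup_iT_i$. We say that the $s_i$ and $C$ *yield* $s$ if two conditions hold:

- $O$ is the symmetric difference of $\bigcup_i O_i$ and the set of odd vertices of $C$;
- after each class of each $\mathcal P_i$ is made a clique, every component of $C$ meets $T$ and every class of $\mathcal P$ lies in one component.

In that case $C\cup\bigcup_i\Gamma_i$ fits $s$. The converse holds when each $\mathcal P_i$ is the partition of $T_i$ by the components of $\Gamma_i$.

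**The window problem.** A *window* $Q$ is an axis-parallel square with integer vertices and side $M\ge2$. Let $G_Q$ be the subgraph of $G$ induced by the vertices in $Q$. Let $R_Q$ be the set of points of $R$ that these vertices cover. We are given a signature with at most $4M+1$ terminals in $G_Q$. The *window problem* asks for a shortest network in $G_Q$ that fits the signature and covers $R_Q$.

### 2.2 Folding the window

A *cut line* is the midline between two consecutive parallel grid lines. A *block* is a rectangle $\sigma=[x,x')\times[y,y')$ bounded by cut lines, with width and height at most one. Its *copies* are the translates $\sigma+z$ with $z\in\mathbb Z^2$. A *root* is a block of width and height one. A block is *atomic* if it contains exactly one grid point.

A cut line through the interior of $\sigma$ *splits* it into blocks $\sigma_1,\sigma_2$. An edge *crosses the split* if it joins $\sigma_1+z$ to $\sigma_2+z$ for some $z$. A *decomposition* starts from a root and splits recursively until all blocks are atomic. An edge *wraps* if it joins two different copies of the root.

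A decomposition is *$\lambda$-light* for a network if at most $\lambda$ edges wrap and at most $\lambda$ edges cross each split.

**Lemma 6.** *There is a constant $c_0$ such that every optimal solution of a window problem has length at most $\lambda:=c_0M^2$ and has a $\lambda$-light decomposition.*

### 2.3 Computing an optimal network

We try each of the $O(n^2)$ roots, up to integer translation. Only the $O(M^2)$ vectors $z$ for which the copy of the root meets $Q+[-1,0]^2$ matter.

**The states.** A *state* of a block $\sigma$ consists of:

1. a signature with at most $4\lambda+4M+1$ terminals, all vertices of $G_Q$ in copies of $\sigma$;
2. for each $z$, a possibly empty closed box $B_z$ spanned by grid points in $(\sigma+z)\cap Q$;
3. for each $z$, a possibly empty open box $U_z$, each of whose sides is at infinity or on a grid line within distance two of $Q$.

Consider a network in $G_Q$ whose vertices lie in copies of $\sigma$ and whose edges each stay within one copy. It *realizes* the state if it fits the signature and, for each $z$:

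- $B_z$ is the bounding box of its vertices in $\sigma+z$;
- it covers every point of $R_Q$ whose corner lies in $U_z\cap(\sigma+z)$.

**The algorithm.** For an atomic block the network has no edges, so it consists of the terminals. We check directly whether it realizes the state, and assign value $0$ or $\infty$ accordingly.

For any other block $\sigma$, we try every split into $\sigma_1,\sigma_2$, every pair of their states, and every multiset $C$ of at most $\lambda$ edges of $G_Q$ that cross the split and join terminals of those states. Superscripts denote the boxes of the two smaller states. The choice is *valid* for a state of $\sigma$ if:

- (V1) the terminals of the state are terminals of the smaller states, and the two signatures and $C$ yield its signature;
- (V2) each $B_z$ is the bounding box of $B^1_z\cup B^2_z$;
- (V3) for each $z$ and $i\in\{1,2\}$,
$$U_z\cap(\sigma_i+z)\ \subseteq\ U^i_z\ \cup\ \bigcup_{z'}\bigl(B^{3-i}_{z'}+[-1,0]^2\bigr).$$

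The value of the state is the minimum, over valid choices, of the two smaller values plus $\|C\|$.

Finally, we consider the root states in which every $U_z$ is the whole plane. We add at most $\lambda$ wrapping edges between their terminals so as to yield the required signature, as in (V1). We return the cheapest result.

There are $(nM)^{O(M^2)}$ states and choices, and each can be tested in polynomial time. The running time is therefore $(nM)^{O(M^2)}$.

### 2.4 Correctness of the algorithm

The next lemma explains why boxes are enough to describe coverage.

**Lemma 7.**

*(i) Let $A$ be a set of vertices of $G_Q$, none of which lies in a copy of $\sigma$. The corners in $\sigma+z$ that $A$ does not cover form the intersection of $\sigma+z$ with a box of the form allowed for $U_z$.*

*(ii) Let $\sigma$ be split into $\sigma_1,\sigma_2$. Let $A$ be a nonempty set of grid points in one copy of $\sigma_2$, with bounding box $B$. For every $c$ in a copy of $\sigma_1$, the square $c+[0,1]^2$ meets $A$ if and only if it meets $B$.*

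*Proof.* (i) Let $v\in A$. By symmetry, assume that $v_x$ lies in the $x$-range of no copy of $\sigma$. The corners covered by $v$ form the square $[v_x-1,v_x]\times[v_y-1,v_y]$.

The first interval has neither endpoint in the $x$-range of $\sigma+z$, so it contains that range or misses it. The second interval cannot have both endpoints in the half-open $y$-range of $\sigma+z$. Hence the part of $\sigma+z$ that $v$ leaves uncovered is everything, nothing, or its intersection with an open halfplane bounded by $y=v_y$ or $y=v_y-1$. Intersecting over all $v\in A$ gives the box.

(ii) Assume that the split is vertical. Neither $c_x$ nor $c_x+1$ lies in the $x$-range of a copy of $\sigma_2$. So $[c_x,c_x+1]$ contains the $x$-range of $B$ or misses it. The height of $B$ is less than one. So $[c_y,c_y+1]$ meets the $y$-range of $B$ only if it contains one of its endpoints, and both endpoints are attained by points of $A$. ∎

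**Lemma 8.** *The algorithm solves the window problem in $(nM)^{O(M^2)}$ time.*

*Proof.* By induction, every finite value is the length of a network that realizes the state. Conditions (V1) and (V2) give the signature and the boxes $B_z$. For coverage, consider a point of $R_Q$ whose corner lies in $U_z\cap(\sigma_i+z)$. If the corner lies in $U_z^i$, the network of $\sigma_i$ covers it. Otherwise the other network covers it, by (V3) and Lemma 7(ii). Thus any output is feasible.

Conversely, let $\Gamma$ be an optimal solution, and take the decomposition given by Lemma 6. For each of its blocks $\sigma$, let $\Gamma_\sigma$ consist of the vertices of $\Gamma$ in copies of $\sigma$ and the edges of $\Gamma$ that stay within one such copy. Its terminals are those of its vertices that are original terminals or are incident to another edge of $\Gamma$. Each side of $\sigma$ lies on a side of the root or on an earlier split. Hence there are at most $4\lambda+4M+1$ terminals.

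Give $\Gamma_\sigma$ its actual parities, connectivity partition and bounding boxes. Take $U_z$ from Lemma 7(i), applied to the vertices of $\Gamma$ outside the copies of $\sigma$. Since $\Gamma$ is feasible, $\Gamma_\sigma$ realizes this state.

Conditions (V1) and (V2) hold at every split. For (V3), let $c\in U_z\cap(\sigma_i+z)$ with $c\notin U^i_z$. Then $c$ is covered by a vertex outside the copies of $\sigma_i$, but by none outside the copies of $\sigma$. So it is covered by a vertex in a copy of $\sigma_{3-i}$, and (V3) follows. The algorithm therefore finds a solution of length at most $\|\Gamma\|$. ∎

*Proof of Theorem 3.* Take a window of side $O(D)$ that contains the tour of Theorem 5. For each of its vertices $v$, solve the window problem with $T=\{v\}$ and $O=\emptyset$. Return the best solution. ∎

## 3 Existence of a Well-Structured Tour

We prove Theorem 5 and Lemma 6, and then show how to make a tour respect a tiling by windows. We repeatedly use the following standard way of repairing parities.

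**Observation 9.** *Let $E$ be a multiset of edges and $H$ a graph. Suppose that every odd vertex of $E$ lies in $H$, and that each component of $H$ contains an even number of them. Then $E$ can be replaced by one or two copies of each edge of $H$ without changing the parity of any degree.*

To see this, pair up the odd vertices by paths in $H$. Take an edge once if it lies on an odd number of these paths, and twice otherwise.

### 3.1 Pushing a tour onto the grid

*Proof of Theorem 5.* Let $\gamma$ be a tour. Choose $\theta,\theta'\in(0,1)$ independently and uniformly. Between consecutive values $a<a'$ of $X$, draw a vertical *threshold line* at $a+\theta(a'-a)$. Draw horizontal threshold lines in the same way using $\theta'$. These lines are invariant under integer translations. They divide the plane into closed rectangles, one around each grid point, which we call *zones*. We push every point of $\gamma$ to the grid point of its zone.

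Almost surely, no vertex of $\gamma$ lies on a threshold line and $\gamma$ avoids the vertices of the zones. The sequence of zones traversed by $\gamma$ then gives a closed walk $\gamma'$ on the grid. This walk visits the grid point of every zone that $\gamma$ meets, and it stays within $\ell_\infty$-distance one of $\gamma$.

*Feasibility.* If a point of $\gamma$ lies in the zone of $v$, the closure of its face contains $v$. If it lies in the zones of both $v$ and $v'$, that closure contains the edge $vv'$. These closures lie in $F$, so $\gamma'$ is a walk in $G$.

*Coverage.* Let $c$ be the corner of a point of $R$. If $c_x\notin X$, replace $c_x$ by the threshold in the same interval of $\mathbb R\setminus X$. Treat $c_y$ likewise. The resulting point $c'$ lies in the same face as $c$, so it is also the corner of a point of $R$. Hence $\gamma$ meets $c'+[0,1]^2$.

Suppose that $a<c_x<a'$ for consecutive $a,a'\in X$. The grid abscissae in $[c_x,c_x+1]$ run from $a'$ to $a+1$, and their zones span exactly $[c'_x,c'_x+1]$. If instead $c_x\in X$, their zones span a superset of this interval. The same holds for ordinates. Thus $c'+[0,1]^2$ is contained in the zones of the grid points in $c+[0,1]^2$. So $\gamma'$ visits one of these grid points.

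*Length.* Suppose the $x$-range of a segment of $\gamma$ overlaps $(a,a')$ in length $t$. The segment crosses that threshold with probability $t/(a'-a)$, and the crossing contributes $a'-a$ to $\|\gamma'\|$. Summing over all intervals in both directions gives $\mathbb E\|\gamma'\|=\|\gamma\|$.

So every tour can be replaced by a canonical-grid tour that is no longer. Only finitely many canonical-grid tours have length below a given bound, so OPT is attained.

In Milling, all of $F$ lies in the bounding box of $R$. In Mowing, project an optimal tour coordinatewise onto this box. This preserves coverage and does not increase length. Then push the projected tour onto the grid as above. ∎

### 3.2 Outlines and light decompositions

Let $\rho$ be a closed rectangle bounded by grid lines, of width $w\le1$ and height $h\le1$. The *outline* of a component of $F\cap\rho$ is its boundary in the plane, viewed as a subgraph of $G$.

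**Lemma 10.** *Each outline is connected and covers every point that the vertices of its component cover. The outlines in $\rho$ have total length at most $2(w+h)$.*

*Proof.* By Observation 4, every axis-parallel line meets $F\cap\rho$ in a possibly empty interval. A point outside a component can therefore escape to infinity along a vertical ray that misses the component. A compact connected planar set with connected complement has a connected boundary.

Every vertex of a component lies on a vertical segment of length at most one whose ends are vertices of the outline. These two ends together cover everything that the vertex covers.

Finally, an axis-parallel line that is not a grid line meets the outlines at most twice in total. This gives the length bound. ∎

*Proof of Lemma 6.* Let $\Gamma$ be an optimal solution. Let $\rho\subseteq Q$ be a rectangle as above, containing $t$ terminals. We first show that

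$$\text{the edges of }\Gamma\text{ in }\rho\text{ have total length at most }(4+2t)(w+h).\tag{1}$$

Let $H$ consist of the outlines of the components of $F\cap\rho$ that meet $\Gamma$, together with a vertical path from each terminal in $\rho$ to its outline. Let $E$ be the multiset of edges of $\Gamma$ in $\rho$.

An odd vertex of $E$ is either a terminal or is incident to an edge leaving $\rho$. In both cases it lies in $H$. Each component of $F\cap\rho$ contains an even number of these vertices. We replace $E$ by $H$ using Observation 9, and delete the vertices of $\rho$ that are not in $H$.

Parities are unchanged, components can only merge, and coverage is preserved by Lemma 10. So the new network is feasible, and optimality gives $\|E\|\le2\|H\|\le4(w+h)+2th$. This proves (1).

The graph $G_Q$ is covered by $O(M^2)$ such rectangles, with each terminal in at most four of them. Hence $\|\Gamma\|=O(M^2)$.

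Now group the vertical cut lines into classes modulo one. The corresponding gaps between grid lines have widths that sum to one. By averaging, some class is crossed by only $O(M^2)$ edges. The same holds for horizontal cut lines. These two classes define the root.

Let $\sigma$ be a non-atomic block, and let the bounding box of its grid points have width $w$ and height $h$. By symmetry, assume that $w\ge h$, so $w>0$. For each copy of $\sigma$, apply (1) to the bounding box of its grid points in $Q$. The edges that stay within copies of $\sigma$ then have total length $O(M^2)\cdot w$. The gaps between the vertical grid lines of $\sigma$ have total width $w$. By averaging, some vertical split is crossed by $O(M^2)$ edges. We use this split and recurse. ∎

### 3.3 Surgery at the window boundaries

Call a vertex of $G$ *useful* if it covers a point of $R$. In Milling every vertex is useful.

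**Lemma 11.** *Let $A$ be a set of vertices of $G$ that covers $R$. Every useful vertex $q$ is joined to $A$ by a path in $G$ of length at most two.*

*Proof.* In Mowing, take a vertex of $A$ that covers a point also covered by $q$. An L-shaped path joins the two.

In Milling, let $I$ be the maximal vertical segment in $F$ through $q$. Suppose first that $I$ extends at least $\frac12$ in both directions from $q$. Some $v\in A$ covers the point $q\in R$. Follow $I$ to $(q_x,v_y)$ and then move horizontally to $v$, which Observation 4 allows.

Otherwise an endpoint $q'$ of $I$, say the upper one, is within distance $\frac12$ of $q$. The robot at $q'$ cannot move up. So its top side contains a point $p\in R$ with the exterior of $W$ immediately above it. A vertex $v\in A$ that covers $p$ must have $v_y=q'_y$ and $|v_x-q'_x|\le1$. By Observation 4, the path from $q$ through $q'$ to $v$ lies in $G$. ∎

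From now on, fix $M=\Theta(1/\varepsilon)$ with a sufficiently large constant. If $R$ fits in a square of side $M+1$, Theorem 3 solves the instance. We therefore assume that it does not, and in particular $\mathrm{OPT}\ge1$.

Let $\Gamma^*$ be the tour of Theorem 5. Let $\mathcal C$ be the set of pixels within $\ell_\infty$-distance three of $\Gamma^*$. Then $|\mathcal C|=O(\mathrm{OPT})$.

Tile the plane by windows. A *border pixel* is one that shares a side with the boundary of its window. Let $\nu$ be the number of border pixels in $\mathcal C$. If the tiling is shifted by a uniformly random vector in $\{0,\dots,M-1\}^2$, then

$$\mathbb E\,\nu\le 4|\mathcal C|/M=O(\mathrm{OPT}/M).\tag{2}$$

Consider a pixel side that lies on a window boundary and is crossed by edges of $G$. We call the lowest (or leftmost) of these edges its *port*.

**Lemma 12.** *There is a canonical-grid tour $\Gamma'$ with the following properties.*

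*(i) Its length is $\mathrm{OPT}+O(\nu)$, and its vertices lie in pixels of $\mathcal C$.*

*(ii) It crosses window boundaries only through ports.*

*(iii) For every window $Q$, its vertices in $Q$ cover $R_Q$.*

*Proof.* Consider the edges of $G$ that cross one side of a pixel. By Observation 4, their endpoints in that pixel are joined by a straight path in $G$ of length less than one. Since $G$ is connected, the subgraph of $G$ within a pixel has at most four components.

For each border pixel, consider each of these components that contains a useful vertex. Add two copies of its outline, taken with respect to the bounding box of the grid points in the pixel. Connect the outline to $\Gamma^*$ by two copies of a path of length at most three, which exists by Lemma 11. This costs $O(\nu)$ in total, and all new vertices lie in pixels of $\mathcal C$.

Now let $p\in R_Q$, and let $v$ be a vertex of $G_Q$ that covers $p$. If $v$ lies in a border pixel, an added outline in that pixel covers $p$. Otherwise $v$ is at distance more than one from $\partial Q$. Every vertex that covers $p$ then lies in $Q$, including the one supplied by $\Gamma^*$. This proves (iii).

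Finally, consider each pixel side on a window boundary that the current tour crosses. Let $H$ consist of its port and the two straight paths described above, one on each side. Use Observation 9 to replace the crossing edges by $H$. The graph $H$ is connected and contains the endpoints of all these edges, so connectivity and coverage are preserved. Each replacement costs $O(1)$ and creates no crossing of another pixel side. There are $O(\nu)$ replacements, which proves (i) and (ii). ∎

## 4 An Approximation Scheme for Mowing

### 4.1 The algorithm

**The dissection.** Choose a square with integer vertices and side $L=2^hM$ that contains the bounding box of $R$ with a margin of ten, where $1\le h=O(b)$. Choose $a_1,a_2\in\{0,\dots,L-1\}$ independently and uniformly. Move the lower-left vertex of the square by $(-a_1,-a_2)$ and double its side. Then divide it recursively into quarters until we reach windows.

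Squares of side $2^jM$ have *level* $j$. On each side of a square of level $j\ge1$, place $hM+1$ equally spaced *portals*, including the two endpoints. Their spacing is $2^j/h$.

We also choose an *anchor*, a vertex of $\Gamma'$. To find one, fix a point of $R$ and try each of the $O(n^2)$ grid points that cover it.

**The table.** Each square has one entry for each allowed signature with at most $4M+1$ terminals.

For a window, the terminals are inner endpoints of ports and, if the window contains it, the anchor. The entry is computed by Lemma 8.

For a larger square, the terminals are new vertices placed at its portals or, if the square contains it, at the anchor. Several terminals may share a position. We try all signatures of the four children. We also try all multigraphs $C$ of *connectors* on the terminals of the square and its children, with multiplicities at most two. Among the choices that yield the required signature, we minimize the sum of the four entries and $\|C\|$.

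At the top square we require one terminal, placed at the anchor, and $O=\emptyset$. The result is a connected even network that covers $R$. Drawing each connector as an L-shaped path turns it into a tour.

**Running time.** There may be exponentially many squares, but few of them are different. Up to integer translation, the table of a square $S$ depends only on the parts of the input rectangles and the anchor that lie in $S+K$.

At any level, only $O(n)$ columns of squares come within distance one of an input abscissa or the anchor. These separate the remaining columns into $O(n)$ runs. Within a run, the clipped $x$-ranges of the rectangles are the same up to translation. The same holds for rows.

Hence each level has $O(n^2)$ types of squares, and we compute one table per type. The total time is $(b/\varepsilon)^{O(1/\varepsilon^2)}$. The table entries, with pointers to their optimal choices, form the compressed description of the tour.

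### 4.2 Proof of correctness

**Lemma 13.** *The expected length of the computed tour is $\mathrm{OPT}+O(\mathrm{OPT}/M)$.*

*Proof.* We transform $\Gamma'$ into a network that the table considers. Let $\mathcal E$ be the set of sides of the pixels in $\mathcal C$. This set does not depend on the shift, it has size $O(\mathrm{OPT})$, and it includes every pixel side crossed by $\Gamma'$.

*Bundles.* Fix a vertical integer line $\ell$. The horizontal lines of the dissection divide $\ell$ into intervals of levels $0,\dots,h$. We partition the members of $\mathcal E$ in each interval into *bundles*.

At level zero, each member is its own bundle. A higher interval inherits the bundles of its two halves. If there are more than $M$ of them, it *merges* them into one. Thus each interval has at most $M$ bundles.

A merge reduces the number of bundles by at least $M$. So the number of merges on $\ell$ is at most $1/M$ times the number of members of $\mathcal E$ on $\ell$. The merges depend only on $a_2$. Horizontal lines are treated symmetrically.

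*Terminals.* The terminals of a window are the inner endpoints of the ports that $\Gamma'$ uses. A larger square gets one terminal for each bundle on its sides that contains a member crossed by $\Gamma'$. This terminal is placed at the portal nearest to the start of the first member of the bundle. Every square that contains the anchor also gets a terminal there.

*Connectors.* Consider a square of level $j\ge1$.

- On a side where no merge occurs, join each terminal to the child's terminal for the same bundle. This edge has length at most $2^{j+1}/h$, plus $2$ if $j=1$.
- On a side where a merge occurs, join the terminal and the children's terminals on that side by one path, in their order along the side. This path has length $O(2^jM)$.
- On a side shared by two children, join their two terminals for each bundle. The edge has length zero if $j\ge2$, and at most one if $j=1$.
- Join the anchor terminal, if there is one, to that of the child by an edge of length zero.

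The two endpoints of every used port are now joined by a path of connectors. By Observation 9, we may replace all ports of $\Gamma'$ by the connectors, each taken once or twice. The resulting network is connected and even.

Consider the part of this network that belongs to a square and its descendants. It meets the rest of the network only in the terminals of that square. So it fits a signature on those terminals, with its actual parities and connectivity partition. By Lemma 12(iii) and induction on the level, the table finds a network that is no longer.

*Cost.* A fixed line that contains a member of $\mathcal E$ bounds squares of level $j\le h$ with probability $1/(2^jM)$. For a vertical line this event depends only on $a_1$, so it is independent of the merges on that line.

Each merge therefore has expected cost $O(1)$, for a total of $O(|\mathcal E|/M)$. Charge every other connector of positive length to the first member of its bundle. The expected charge to one member is

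$$O\Bigl(\frac1M+\sum_{j=1}^h\frac{2^j/h}{2^jM}\Bigr)=O(1/M).$$

Together with Lemma 12(i) and (2), this proves the lemma. ∎

Theorem 1 follows. Trying all $L^2$ shifts gives the deterministic version.

## 5 An Approximation Scheme for Milling

We try all $M^2$ shifts of the tiling and keep the shortest tour. For the analysis, fix a shift with $\nu=O(\mathrm{OPT}/M)$, which exists by (2).

Call a window *active* if it contains a vertex of $G$, and let $m$ be the number of active windows. Since $R$ does not fit in a square of side $M+1$, we have $m\ge2$. By Lemma 11, every vertex of $G$ lies in a pixel of $\mathcal C$. So there are $O(\nu)$ ports. Each active window has a port, and hence $m\le\nu$.

### 5.1 Reduction to a coloring problem

**Port parities.** Let $x$ assign a bit to every port. For an active window $Q$, we define a signature as follows:

- the terminals are the inner endpoints of all ports of $Q$;
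- $O$ consists of the terminals incident to an odd number of ports with bit one;
- the partition consists of singletons.

Let $f_Q(x)$ be the optimum of this window problem. It depends on at most $4M$ bits, so we can tabulate it by Lemma 8.

**Lemma 14.** *If every $f_Q(x)$ is finite, we can construct a tour of length $\sum_Qf_Q(x)+O(\nu)$. For the parities $x^*$ with which $\Gamma'$ uses the ports, $\sum_Qf_Q(x^*)\le\|\Gamma'\|$.*

*Proof.* Take the optimal networks of the windows and one copy of each port with bit one. Their union is even and covers $R$. Each component contains a terminal, so there are $O(\nu)$ components.

Suppose there are at least two components. Label each vertex of $G$ by a component nearest to it in $G$. Since $G$ is connected, some edge has endpoints with different labels. By Lemma 11, these two components are joined by a path of length at most five. Add this path twice, and repeat. The total added length is $O(\nu)$.

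For the second claim, Lemma 12(iii) shows that $\Gamma'$ has vertices in every active window. Hence each component of its restriction to a window contains a terminal. After adding the unused terminals as isolated vertices, this restriction is feasible for the window problem. ∎

**Clusters.** Let $G'$ be obtained from $G$ by deleting every edge, other than a port, that crosses a window boundary. We construct a planar graph $P$.

Start with the boundaries of the active windows, subdivided at the integer points. Each active window thus has a *boundary cycle* with $4M$ vertices. For each active window $Q$, consider each component of $Q\setminus G'$ that contains vertices of this cycle. Add a *hub* and join it to those vertices by edges drawn inside the component.

A *cluster* is a connected component of the subgraph formed by the hub edges. The clusters partition the vertices of $P$, and each cluster lies in one face of the plane graph $G'$. The maximum degree of $P$ is at most $4M$.

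A *coloring* $\varphi$ assigns a bit to each cluster, and so to each vertex of $P$. For a port $e$ that crosses the pixel side $uv$, set $x_\varphi(e)=\varphi(u)+\varphi(v)\bmod2$. Define

$$\Phi(\varphi)=\sum_Qf_Q(x_\varphi).$$

The term for $Q$ depends only on the clusters that meet its boundary cycle.

**Lemma 15.** *Some coloring $\varphi$ has $x_\varphi=x^*$. For every coloring $\varphi$ and every active window $Q$, we have $f_Q(x_\varphi)\le c_0M^2$.*

*Proof.* The edges of odd multiplicity in $\Gamma'$ form an even subgraph of $G'$. So the faces of $G'$ can be colored with two colors such that the color changes exactly across these edges. Giving each cluster the color of its face proves the first claim.

For the second claim, Lemma 6 shows that it suffices to find a feasible network. Color each component of $Q\setminus G'$ like its hub, or with zero if it has no hub. Take an edge of $G_Q$ once if the color changes across it, and twice otherwise. Include all vertices of $G_Q$.

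The color changes an even number of times around each vertex. It changes across a port $e$ exactly when $x_\varphi(e)=1$. Thus the odd vertices are as required.

Every component of $G_Q$ has an edge of $G$ leaving $Q$. By Observation 4, it contains the inner endpoint of the port on the same pixel side. Finally, the network covers $R_Q$ by the definition of $R_Q$. ∎

### 5.2 Computing a near-optimal coloring

A cluster can meet many windows, and a window links clusters that need not be adjacent in $P$. To handle both, we cut large clusters into pieces before applying a separator theorem. We use the following form of that theorem; see also Djidjev [6].

**Lemma 16 (Lipton and Tarjan [13]).** *Let a planar graph have nonnegative vertex masses, and nonnegative vertex costs with total $\Lambda$ and maximum $\mu>0$. In polynomial time we can partition its vertices into a separator of cost $O(\sqrt{\Lambda\mu})$ and two sides, such that no edge joins the sides and each side has at most two thirds of the mass.*

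*Proof.* Add edges to make the graph connected, and compute breadth-first levels. Take two levels with at most two thirds of the mass before the first and at most two thirds after the second. Lemma 3 of [13] constructs such a partition whose separator consists of these two levels and at most two further vertices per level between them.

Let $t=\lceil\sqrt{\Lambda/\mu}\,\rceil$. Choose the cheapest of the $t$ levels ending at the median level by mass, and the cheapest of the $t$ levels starting there. Nonexistent levels count as empty. The separator costs at most $2\Lambda/t+4t\mu$. ∎

**Lemma 17.** *Given the tables $f_Q$, a coloring $\varphi$ with $\Phi(\varphi)\le\min\Phi+m$ can be computed in $m^{O(M^5)}$ time.*

*Proof.* Let $k=\Theta(M^3\log m)$, with a sufficiently large constant. We discard a few windows and minimize the sum of the remaining terms exactly. We say that a window *meets* a subset of $P$ if its boundary cycle does.

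A recursive call receives a set $\mathcal Q$ of $m'\ge1$ windows and a set $J$ of clusters. We maintain the invariant that $J$ contains every cluster that meets both a window of $\mathcal Q$ and an undiscarded window outside $\mathcal Q$. Initially $\mathcal Q$ contains all active windows and $J=\emptyset$.

*Pieces.* Let the *weight* of a vertex of $P$ be the number of boundary cycles of $\mathcal Q$ through it. Each weight is at most four, and the total is $4Mm'$. Set $\tau=\max(1,m'/k^2)$, and call a cluster *heavy* if its weight is at least $\tau$.

Root a spanning tree of each heavy cluster, and repeatedly remove a lowest subtree of weight at least $\tau$. These subtrees, and the remainder if there is one, are the *pieces* of the cluster. They are connected and have weight $O(M\tau)$. A heavy cluster of weight $\omega$ has at most $2\omega/\tau$ pieces. Every other cluster is a single piece.

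Contract each piece to a vertex, which preserves planarity. The *cost* of a piece is its weight, plus $\tau$ if its cluster is heavy. The total cost is $O(Mm')$ and the maximum cost is $O(M\tau)$.

*Separation.* Apply Lemma 16 twice. The first time, each window of $\mathcal Q$ puts unit mass on one piece that it meets. The second time, each cluster of $J$ puts unit mass on one of its pieces. Let $S$ be the union of the two separators. Its cost is $O(M\sqrt{m'\tau})$.

Let $I$ be the set of heavy clusters that have a piece in $S$. Then $|I|=O(M\sqrt{m'/\tau})=O(Mk)$.

Call a window of $\mathcal Q$ *touched* if it meets $S$. There are $O(M\sqrt{m'\tau})$ touched windows, which we handle in one of two ways.

- If $m'>k^2$, their number is $O(Mm'/k)$, and we discard them.
- If $m'\le k^2$, their number is $O(Mk)$. We keep them at this call and add all clusters that they meet to $I$.

In both cases $|I|=O(M^2k)$.

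The two separations divide the pieces outside $S$ into four parts with no edges between them. An untouched window has a connected boundary cycle, so it lies in one part. This gives at most four nonempty families $\mathcal Q_i$, each of size at most $2m'/3$. We recurse on each $\mathcal Q_i$, with $J_i$ consisting of the clusters of $J\cup I$ that meet a window of $\mathcal Q_i$.

Consider a cluster outside $I$ that meets an untouched window. It has no piece in $S$. Otherwise it would not be heavy, so it would lie entirely in $S$, and the window would be touched. Being connected, the cluster lies in one part. It also meets no window kept at this call.

This proves the invariant for each $J_i$. By the second separation, it also gives $|J_i|\le\frac23|J|+|I|$. Hence $|J|=O(M^2k)$ in every call.

*Optimization.* For each coloring of $J$, we compute the minimum total of the undiscarded terms in $\mathcal Q$. To do so, we enumerate its extensions to $J\cup I$, evaluate the windows kept at this call, and add the table entries of the recursive calls. The invariant shows that these calls are independent once $J\cup I$ is colored. The time per call is $2^{O(M^2k)}$ times a polynomial, so the total is $m^{O(M^5)}$.

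The recursion has depth $O(\log m)$, and the families at one depth are disjoint. Hence $O(Mm\log m/k)$ windows are discarded. By the choice of $k$, this is at most $m/(c_0M^2)$. By Lemma 15, each discarded term lies between $0$ and $c_0M^2$ under every coloring. The additive error is therefore at most $m$. ∎

*Proof of Theorem 2.* Apply Lemma 14 to the coloring $\varphi$ found by Lemma 17. By Lemmas 12, 14 and 15, the resulting tour has length at most

$$\min\Phi+m+O(\nu)\ \le\ \|\Gamma'\|+O(\nu)\ =\ \mathrm{OPT}+O(\mathrm{OPT}/M).$$

The window tables take $N(nM)^{O(M^2)}$ time, and $m=O(N)$. With $M=\Theta(1/\varepsilon)$, the total running time is $(nN)^{O(1/\varepsilon^5)}$. ∎

## 6 Conclusion

For a square robot in a rectilinear region, both mowing and milling can be approximated within $1+\varepsilon$ under the $\ell_1$-metric. The common ingredient is a periodic canonical grid, on which regions of bounded diameter can be solved exactly. Several questions remain.

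- Can the scheme for Milling be made polynomial in the bit length of the input, and can the scheme for Mowing be derandomized within that bound?
- Does the square robot admit a scheme for Euclidean length, or for regions with edges of arbitrary slope? In both cases the canonical grid need not contain an optimal tour.
- Can the exponent of $n$ be made independent of $\varepsilon$?
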